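\documentclass[reqno,11pt]{amsart}
\usepackage[hmargin=3cm,vmargin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{convention}[theorem]{Convention}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\inj}{inj}
\DeclareMathOperator{\dist}{dist}
\newcommand{\thick}{\mathrm{thick}}
\newcommand{\thin}{\mathrm{thin}}
\newcommand{\wA}{\mathrm{w}_{n,\kappa}(A)}

\title[A short proof of the Steklov gap in negative curvature]{A short proof of the Steklov spectral gap in negatively curved manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{35P15, 58C40}

\begin{document}

\begin{abstract}
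Let $M$ be a compact manifold of dimension $n\ge3$ with pinched negative curvature and totally geodesic boundary. Basmajian, Brisson, Hassannezhad and M\'etras bounded its first nonzero Steklov eigenvalue $\sigma_1$ from below using the volumes of $M$ and $\partial M$. We give a short proof of a stronger inequality, which also contains the refined form of their theorem with the optimal power of $\vol(M)$.

The proof uses only the classical thick-thin decomposition, Jacobi field comparison, and the Poincar\'e inequality on a Euclidean ball. For hyperbolic manifolds it gives $\sigma_1\ge c(n)/(\vol(M)\vol(\partial M))$, which is sharp up to the constant.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a compact connected Riemannian $n$-manifold with nonempty boundary and outward unit normal $\nu$. A number $\sigma$ is a \emph{Steklov eigenvalue} if some nonzero harmonic function $u$ on $M$ satisfies $\partial_\nu u=\sigma u$ on $\partial M$; see \cite{CGGS} for a survey. The smallest positive one is
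\begin{equation}\label{eq:var}
\sigma_1(M)=\inf\frac{\int_M|\nabla f|^2}{\int_{\partial M}f^2},
\end{equation}
where $f$ ranges over the Lipschitz functions with $\int_{\partial M}f=0$ and $f|_{\partial M}\not\equiv0$.

Throughout, $n\ge3$, the sectional curvature of $M$ lies in $[-1,-\kappa^2]$ with $0<\kappa\le1$, and $\partial M$ is totally geodesic. The boundary has $b$ components, the largest of which has volume $A$. We write
\[
V=\vol(M),\qquad S=\vol(\partial M),\qquad q=\frac1{\kappa(n-2)}.
\]

For a closed manifold $N$ of the same dimension and curvature range, Schoen \cite{Sch82} proved that the first nonzero Laplace eigenvalue is at least $c(n,\kappa)\vol(N)^{-2}$. Basmajian, Brisson, Hassannezhad and M\'etras \cite[Theorems 1.3 and 4.4]{BBHM} found the Steklov analogue and a refinement of it:
\begin{equation}\label{eq:BBHM}
\sigma_1(M)\ge\frac{c(n,\kappa)}{b\,A^{2nq}\,V^2},
\qquad\qquad
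\sigma_1(M)\ge\frac{c(n,\kappa)}{b\,A^{2nq}\,V\,V_1}.
\end{equation}
Here $V_1\le V$ is the volume of the union of the $\wA$-neighborhood of $\partial M$ and the thin tubes that meet $\partial M$. The width $\wA$ is defined by
\begin{equation}\label{eq:wA}
V_{n-1,\kappa}\big(\log\coth\wA\big)=A,
\end{equation}
where $V_{n-1,\kappa}(R)$ is the volume of a ball of radius $R$ in the hyperbolic $(n-1)$-space of curvature $-\kappa^2$. The power of $V$ in the refined bound is optimal \cite[Example 5.1]{BBHM}.

The proof in \cite{BBHM} starts by extending Basmajian's tubular neighborhood theorem \cite{Bas94} to variable curvature. It then adapts the method of Dodziuk and Randol \cite{DR86}. This involves smoothing the thin tubes, regularizing the metric to obtain uniform pointwise gradient estimates, and a case analysis with nodal domains and a Steklov--Dirichlet problem. Chakradhar, Colbois and Hassannezhad \cite{CCH26} recently gave a shorter proof of the first bound in \eqref{eq:BBHM}, in the improved form $\sigma_1\ge c(n,\kappa)A^{-2q}V^{-2}$. They compare Steklov and Neumann eigenvalues through a trace inequality, and take Schoen's theorem and the width of the tubular neighborhood as inputs. As they note, this does not give the linear dependence on $V$ of the refined bound.

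We prove the following inequality without using Schoen's theorem or the tubular neighborhood theorem.

\begin{theorem}\label{thm:main}
Let $M$ be a compact connected $n$-manifold, $n\ge3$, with sectional curvature in $[-1,-\kappa^2]$ and nonempty totally geodesic boundary. Then
\[
\sigma_1(M)\ge\frac{c(n,\kappa)}{VS+A^{q}},
\]
where $c(n,\kappa)>0$ depends only on $n$ and $\kappa$.
\end{theorem}

\begin{corollary}\label{cor:main}
Under the same assumptions,
\[
\sigma_1(M)\ge\frac{c(n,\kappa)}{A^{q}\,V^2}
\qquad\text{and}\qquad
\sigma_1(M)\ge\frac{c(n,\kappa)}{A^{2q}\,V\,V_1}.
\]
In particular, both bounds in \eqref{eq:BBHM} hold. If $\kappa\ge\frac1{n-2}$, for instance if $M$ is hyperbolic, then $\sigma_1(M)\ge c(n,\kappa)/(VS)$.
\end{corollary}

The proof rests on two observations about the double $N$ of $M$. First, a short arc orthogonal to $\partial M$ at both ends doubles to a short closed geodesic, and a cross-section of its Margulis tube lies in $\partial M$. This gives a collar of width $cA^{-q}$. Second, if $f$ has unit energy on $N$, then its local averages on the thick part lie in an interval of length $C\sqrt V$, and \emph{the distance from $f$ to this interval has bounded $H^1$-norm on all of $N$}. The length of the interval accounts for the term $VS$, and the trace of the distance accounts for the term $A^q$. The second observation concerns arbitrary functions on a closed manifold. We therefore need no estimates for harmonic functions, and no description of how the thin part meets the boundary.

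Several of the ingredients come from earlier work. Bounding a collar by embedding a large ball in the hypersurface is Basmajian's idea \cite{Bas94}. Tubes around doubled arcs appear in \cite[Sections 2 and 5]{BBHM} for other purposes, and logarithmic bounds for the radius of a tube are classical \cite{BCD93}. Combining chains of balls in the thick part with a McKean-type inequality \cite{McK70} in the thin part goes back to \cite{DR86}. Working with averages on a net is the usual discretization method \cite{Man05,Ham19}, and Perrin \cite{Per19} proved a bound of the type $1/(VS)$ for graphs. A trace inequality on the collar is also the starting point of \cite{CCH26}. Our contribution is the truncation in Proposition~\ref{prop:trunc} and the derivation of the collar from the Margulis lemma. We obtain the width only up to a constant factor, which is all that \eqref{eq:BBHM} requires.

Section~\ref{sec:prelim} lists the classical facts that we use. Section~\ref{sec:tube} constructs the collar, and Section~\ref{sec:bound} proves Theorem~\ref{thm:main} and Corollary~\ref{cor:main}. Section~\ref{sec:ex}, which is not needed for the proofs, shows that the order $1/(VS)$ is attained.

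\section{Preliminaries}\label{sec:prelim}

\begin{convention}
The letters $c$ and $C$ stand for positive constants that depend only on $n$ and, continuously, on $\kappa$. They may change from line to line. We write $\Delta=\operatorname{div}\nabla$, and $\|\cdot\|_U$ is the $L^2$-norm on $U$.
\end{convention}

Let $N=X/\Gamma$ be a closed connected manifold with curvature in $[-1,-\kappa^2]$, where $X$ is the universal cover. Each nontrivial element of $\Gamma$ translates a unique geodesic line, its \emph{axis}. The injectivity radius at a point of $N$ is half the least displacement of a lift of that point by a nontrivial element.

\begin{theorem}[Thick-thin decomposition, {\cite[\S\S8--10]{BGS85}}]\label{thm:marg}
There is $\mu\in(0,\frac12]$, depending only on $\dim N\ge2$, with the following properties.
\begin{itemize}
\item[(a)] If two nontrivial elements of $\Gamma$ move the same point of $X$ by less than $2\mu$, then they have the same axis.
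\item[(b)] The set $N_\thick=\{\inj\ge\mu\}$ is nonempty, and it is connected if $\dim N\ge3$.
\end{itemize}
\end{theorem}

Part (a) is the Margulis lemma. Part (b) holds because the complement of the finitely many closed geodesics shorter than $2\mu$ retracts radially onto $N_\thick$. We put $N_\thin=N\setminus N_\thick$.

We use the following comparison results in $X$, for $\dim X=n$; see \cite{CE75,Cha06,Esc87}.
\begin{itemize}
\item[(C1)] On the unit ball of $T_xX$, the differential of $\exp_x$ multiplies lengths by factors between $1$ and $2$.
\item[(C2)] A normal Jacobi field along a unit speed geodesic with $|J(0)|=1$ and $J'(0)=0$ satisfies $1\le|J(t)|\le\cosh t$. The normal exponential map of a complete connected totally geodesic hypersurface is a diffeomorphism onto $X$ that does not decrease volume.
\item[(C3)] A ball of radius $R$ in such a hypersurface has volume at least $V_{n-1,\kappa}(R)$.
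\item[(C4)] The distance $r$ to a geodesic line satisfies $\Delta r\ge(n-2)\kappa\coth(\kappa r)+\kappa\tanh(\kappa r)$ where $r>0$.
\end{itemize}

We apply these facts to the double of $M$, whose metric is $C^2$ because $\partial M$ is totally geodesic. We may treat this metric as smooth. Indeed, it is a $C^2$-limit of smooth metrics that are invariant under the reflection of the double and, after rescaling, have curvature in $[-1,-\kappa_j^2]$ with $\kappa_j\to\kappa$. The fixed set $\partial M$ is totally geodesic for each of them. Theorem~\ref{thm:main} and inequality \eqref{eq:trace} below, from which the corollary is deduced, pass to the limit.

By Theorem~\ref{thm:marg}(b) and (C1), applied to the double and to a component of $\partial M$,
\begin{equation}\label{eq:low}
V\ge c,\qquad S\ge A\ge c.
\end{equation}
For $R\ge1$ we have $V_{n-1,\kappa}(R)=\vol(\mathbb S^{n-2})\int_0^R(\kappa^{-1}\sinh\kappa t)^{n-2}\,dt\ge c\,e^{R/q}$. Together with $A\ge c$, this shows that for every $R>0$,
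\begin{equation}\label{eq:growth}
V_{n-1,\kappa}(R)\le A\quad\Longrightarrow\quad e^R\le CA^q.
\end{equation}

\section{Tubular neighborhood of the boundary}\label{sec:tube}

\begin{lemma}\label{lem:collar}
There is $\delta$ with $cA^{-q}\le\delta\le1$ such that the inward normal exponential map embeds $\partial M\times[0,\delta)$ in $M$.
\end{lemma}

\begin{proof}
Let $N=X/\Gamma$ be the double of $M$. The components of the preimage of $\partial M$ in $X$ are complete totally geodesic hypersurfaces, which we call walls. By compactness, the least distance $2w>0$ between distinct walls is attained, say by $H$ and $H'$. The open $w$-neighborhoods of the walls are disjoint, so $\partial M\times[0,w)$ embeds by (C2). We take $\delta=\min\{w,1\}$. Since $A\ge c$, we are done if $2w\ge\mu$. Assume then that $R:=\log(\mu/2w)>0$.

Let $L$ be the line through a shortest segment from $H$ to $H'$. It is orthogonal to both walls. Let $p=L\cap H$, and let $D$ be the open ball of radius $R$ about $p$ in $H$. The reflection of $N$ lifts to reflections $s$ and $s'$ of $X$ in $H$ and $H'$. The product $g=s's$ covers the identity of $N$, so it lies in $\Gamma$. It translates $L$ by $4w$.

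We claim that $g$ moves each $x\in D$ by less than $2\mu$. Write $x=\exp_p\xi$ with $\xi\in T_pH$ and $|\xi|<R$, and let $\xi(t)$, $0\le t\le2w$, be the parallel transport of $\xi$ along the segment. The curve $t\mapsto\exp\xi(t)$ runs from $x$ to $H'$, with speed at most $\cosh|\xi|<e^R$ by (C2). As $gx=s'x$, we get
\[
\dist(x,gx)\le2\dist(x,H')<4we^R=2\mu.
\]

Now suppose that $x$ and $hx$ both lie in $D$ for some $h\in\Gamma$. Then $g$ and $h^{-1}gh$ both move $x$ by less than $2\mu$, so $hL=L$ by Theorem~\ref{thm:marg}(a). Hence $h$ commutes with the nearest point projection to $L$, which maps $D$ to $p$. Thus $hp=p$ and $h=1$. So $D$ embeds in a component of $\partial M$, and (C3) gives $V_{n-1,\kappa}(R)\le A$. By \eqref{eq:growth}, $\mu/2w=e^R\le CA^q$.
\end{proof}

Let $0<t\le\delta$ and $M_t=\{x\in M:\dist(x,\partial M)<t\}$. A Lipschitz function $\phi$ on $[0,t]$ satisfies $\phi(0)^2\le2\phi(\tau)^2+2t\int_0^t(\phi')^2$ for each $\tau\in[0,t]$. Average over $\tau$, apply this on each normal segment, and integrate over $\partial M$. Since $t\le1$ and the normal exponential map does not decrease volume, every Lipschitz function $v$ on $M$ satisfies
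\begin{equation}\label{eq:trace}
\int_{\partial M}v^2\le\frac2t\int_{M_t}\big(v^2+|\nabla v|^2\big),\qquad 0<t\le\delta.
\end{equation}

\section{Lower bound for the first Steklov eigenvalue}\label{sec:bound}

\subsection{Functions on a closed manifold}
In this subsection $N$ is any closed connected $n$-manifold, $n\ge3$, with curvature in $[-1,-\kappa^2]$.

\begin{lemma}\label{lem:thin}
If $u$ is Lipschitz with compact support in $N_\thin$, then $\|u\|_N\le C\|\nabla u\|_N$.
\end{lemma}

\begin{proof}
For $x\in N_\thin$ with lift $\tilde x$, let $r(x)$ be the distance from $\tilde x$ to the common axis of the nontrivial elements that move $\tilde x$ by less than $2\mu$. This does not depend on the lift, and the axis is locally constant in $\tilde x$. So $\psi=\kappa^{-1}\log\cosh(\kappa r)$ is smooth on $N_\thin$. It satisfies $|\nabla\psi|\le1$ and, by (C4),
\[
\Delta\psi=\kappa\big(1-\tanh^2(\kappa r)\big)+\tanh(\kappa r)\,\Delta r\ge(n-1)\kappa.
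\]
Therefore
\[
(n-1)\kappa\|u\|_N^2\le\int u^2\Delta\psi=-2\int u\,\langle\nabla u,\nabla\psi\rangle\le2\|u\|_N\|\nabla u\|_N.\qedhere
\]
\end{proof}

\begin{proposition}\label{prop:trunc}
For each Lipschitz function $f$ on $N$ there are numbers $a\in\mathbb R$ and $K\ge0$ such that, with $v=\max\{|f-a|-K,\,0\}$,
\[
K^2\le C\vol(N)\int_N|\nabla f|^2
\qquad\text{and}\qquad
\int_N\big(v^2+|\nabla v|^2\big)\le C\int_N|\nabla f|^2.
\]
\end{proposition}

\begin{proof}
Put $\rho=\mu/2$, and let $x_1,\dots,x_m$ be a maximal family of points of $N_\thick$ at mutual distances at least $\rho$. The open balls $B(x_i,\rho)$ cover $N_\thick$, so the balls $B_i=B(x_i,2\rho)$ cover the $\rho$-neighborhood $U$ of $N_\thick$. The balls $B(x_i,\rho/2)$ are disjoint and have volume at least $c$ by (C1), so $m\le C\vol(N)$. If $y\in B_i$, then $B(x_i,\rho/2)$ lies in $B(y,3\rho)$, which has volume at most $C$. Hence each point $y$ lies in at most $C$ of the $B_i$.

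Let $a_i$ be the mean of $f$ on $B_i$, and let $e_i=\|\nabla f\|_{B_i}$. By (C1), the Poincar\'e inequality of a Euclidean ball transfers to $B_i$. This and the bounded overlap give
\begin{equation}\label{eq:poinc}
\|f-a_i\|_{B_i}\le Ce_i,\qquad\sum_ie_i^2\le C\|\nabla f\|_N^2.
\end{equation}
We take $a=a_1$ and $K=\max_i|a_i-a|$.

\smallskip
\noindent\emph{The bound on $K$.}
Call $i$ and $j$ adjacent if $B(x_i,\rho)\cap B(x_j,\rho)$ contains a point $y\in N_\thick$. In that case $B_i\cap B_j$ contains $B(y,\rho)$, which has volume at least $c$. Thus
\[
|a_i-a_j|\le C\|a_i-a_j\|_{B_i\cap B_j}\le C(e_i+e_j).
\]
The resulting graph is connected because $N_\thick$ is connected. Summing along a path with no repeated vertex, we obtain
\[
K\le C\sum_ie_i\le C\sqrt m\,\Big(\sum_ie_i^2\Big)^{1/2}\le C\sqrt{\vol(N)}\,\|\nabla f\|_N.
\]

\smallskip
\noindent\emph{The bound on $v$.}
We have $|\nabla v|\le|\nabla f|$ almost everywhere. By the choice of $K$, we also have $0\le v\le|f-a_i|$ for every $i$. So \eqref{eq:poinc} gives
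\[
\|v\|_U^2\le\sum_i\|f-a_i\|_{B_i}^2\le C\|\nabla f\|_N^2.
\]
Let $\chi:N\to[0,1]$ be a $(2/\rho)$-Lipschitz function that vanishes within distance $\rho/2$ of $N_\thick$ and equals $1$ outside $U$. Applying Lemma~\ref{lem:thin} to $\chi v$, we conclude that
\[
\|v\|_{N\setminus U}\le\|\chi v\|_N\le C\|\nabla(\chi v)\|_N\le C\big(\|\nabla v\|_N+\|v\|_U\big)\le C\|\nabla f\|_N.\qedhere
\]
\end{proof}

\subsection{Bounds for $\sigma_1(M)$}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $f$ be Lipschitz on $M$ with $\int_{\partial M}f=0$. Extend it by reflection to the double $N$, which has volume $2V$, and take $a$, $K$ and $v$ from Proposition~\ref{prop:trunc}. Then $|f-a|\le K+v$. Using \eqref{eq:trace} with $t=\delta\ge cA^{-q}$, we get
\[
\int_{\partial M}f^2\le\int_{\partial M}(f-a)^2\le2K^2S+2\int_{\partial M}v^2\le C\,(VS+A^q)\int_M|\nabla f|^2.
\]
The theorem follows from \eqref{eq:var}.
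\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:main}]
By \eqref{eq:wA} and \eqref{eq:growth}, $1/\wA\le\coth\wA\le CA^q$. Hence $t=\min\{\delta,\wA\}$ is at least $cA^{-q}$, and $\vol(M_t)\le V_1$ by the definition of $V_1$. Taking $v=1$ in \eqref{eq:trace} gives $S\le CA^qV_1\le CA^qV$. With \eqref{eq:low}, this yields
\[
VS+A^q\le CA^qV^2
\qquad\text{and}\qquad
VS+A^q\le CA^q\,VS\le CA^{2q}\,VV_1,
\]
which proves the two displayed bounds. They imply \eqref{eq:BBHM} because $b\ge1$ and $A\ge c$. Finally, if $\kappa\ge\frac1{n-2}$, then $q\le1$ and $A^q\le CA\le CVS$.
\end{proof}

\begin{remark}
Integrating $(f-a)^2\le2K^2+2v^2$ over $N$, instead of over $\partial M$, gives Schoen's inequality. This shows what is lost by applying his theorem first and a trace inequality afterwards. On that route $K^2$ is multiplied by the volume of $N$ and then by the trace constant, whereas above it is multiplied only by $S$.
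\end{remark}

\section{Examples with small Steklov eigenvalues}\label{sec:ex}

The following variant of \cite[Example 5.1]{BBHM} shows that the bound $\sigma_1\ge c/(VS)$ for hyperbolic manifolds has the right order in $V$ and $S$ simultaneously.

\begin{example}
Fix a compact connected hyperbolic $n$-manifold $P$ whose totally geodesic boundary has at least three components $\Sigma_1,\Sigma_2,\Sigma_3,\dots$. Every compact hyperbolic manifold with nonempty totally geodesic boundary has such a finite cover, since its boundary subgroups have infinite index and are separable \cite{Ber00}. Let $P'$ be the double of $P$ along all boundary components except $\Sigma_1$, so that $\partial P'$ consists of two copies of $\Sigma_1$. Let $Q_k$ be a row of $k$ copies of $P$, glued alternately along $\Sigma_2$ and $\Sigma_1$, with $\Sigma_1$ left free in the first copy.

For $j\ge k$, join two copies of $Q_k$ at these free components by a row of $j$ copies of $P'$. The resulting manifold $M_{j,k}$ has $V\asymp j$ and $S\asymp k$, with constants depending only on $P$. Fix a smooth function $\phi$ on $P'$ that equals $0$ on one boundary component and $1$ on the other. Let $f$ equal $-1$ on the first copy of $Q_k$, $1$ on the second, and $-1+2(i-1+\phi)/j$ on the $i$th copy of $P'$. Then $f$ has mean zero on the boundary, and $f^2=1$ there. By \eqref{eq:var},
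\[
\sigma_1(M_{j,k})\le\frac4{jS}\int_{P'}|\nabla\phi|^2\asymp\frac1{VS}.
\]
\end{example}

\end{document}
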